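\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Non-orientable Surface-Knots with Aspherical Complements \\
and Their Normal Euler Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Orientable surfaces of every positive genus were recently embedded in the $4$-sphere with aspherical complements. We settle the corresponding problem for non-orientable surfaces in every genus but one. The projective plane has no such embedding, the Klein bottle and all surfaces of genus at least four have one, and genus three remains open.

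Our surfaces are smooth in the standard $4$-sphere, and their exteriors have $\pi_1$-injective boundary. In genus $k$ they realize every normal Euler number $e$ with $e\equiv 2k \pmod 4$ and $|e|\leq 2k/5$.
\end{abstract}

\section{Introduction}

In this paper, we construct a non-orientable surface-knot in $S^4$ with aspherical complement for genus $k=2$ and for each genus $k\geq 4$. The fundamental group of the boundary of the exterior injects into the knot group in all of our examples. The construction also realizes a range of normal Euler numbers that grows linearly with $k$. Terminology is fixed in Section~\ref{prelimsec}.

A connected space is {\it aspherical} if its higher homotopy groups vanish. The complement of a classical knot is aspherical by a theorem of Papakyriakopoulos~\cite{Papa}, so the knot group determines its homotopy type. For surfaces in $S^4$ this property is exceptional, and it fails even for unknotted surfaces of positive genus. Fox~\cite[Problem~37]{Fox} asked whether a knotted $2$-sphere can have it, and Dyer and Vasquez~\cite{DV} showed that the knot group must then be infinite cyclic. Hosokawa and Kawauchi~\cite[p.~245]{HK} raised the question for orientable surfaces of positive genus, and Martelli~\cite[Question~2]{Martelli} asked it again for tori.

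Ivan\v{s}i\'{c}, Ratcliffe and Tschantz~\cite{IRT} found links of tori and Klein bottles with hyperbolic, hence aspherical, complements in manifolds homeomorphic to $S^4$. These links have several components. Baykur~\cite{Baykur} recently answered the questions of Hosokawa--Kawauchi and Martelli. He obtained knotted tori with aspherical exterior and $\pi_1$-injective boundary by equivariant surgery on a product of surfaces, and he reached higher genus by connected sums. His surfaces are orientable, and in genus greater than one the boundary is no longer $\pi_1$-injective. To our knowledge, no non-orientable surface-knot with aspherical complement was known.

The {\it normal Euler number} $e(F)$ of a surface-knot $F$ is the signed number of zeros of a normal vector field. It vanishes when $F$ is orientable. When $F$ is non-orientable of genus $k$, Whitney~\cite{Whitney} proved that $e(F)\equiv 2k \pmod 4$, and Massey~\cite{Massey} proved that $|e(F)|\leq 2k$. Thus a surface-knot of odd genus has $e(F)\neq 0$. The usual way to change the normal Euler number, or the parity of the genus, is to take a connected sum with a projective plane. This is of no use here, since it gives the meridian finite order and so destroys asphericity. Our main step is the construction of a surface-knot of genus five with $e=\pm2$. Combining it with a Klein bottle, we realize all pairs $(k,e)$ that satisfy Whitney's congruence and $|e|\leq 2k/5$ (Theorem~\ref{mainthm}). This decides which closed connected surfaces embed in $S^4$ with aspherical complement, except for the non-orientable surface of genus three, which we have not been able to treat (Corollary~\ref{classcor}).

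As in \cite{Baykur}, asphericity is proved by gluing aspherical blocks along $\pi_1$-injective parts of their boundaries. Our blocks are bundles of planar surfaces, and products of a circle with a $3$-manifold. The latter come from the knotted arcs of Myers~\cite{Myers} and from the rim surgery of Fintushel and Stern~\cite{FS}.

Section~\ref{prelimsec} collects the gluing tools. The surface-knot of genus five is built in Section~\ref{fivesec}. In Section~\ref{eulersec} we construct the Klein bottle and deduce the general statements.

\section{Preliminaries}\label{prelimsec}

This section fixes our conventions and describes several operations that preserve asphericity.

\subsection{Surfaces in $4$-manifolds}

Manifolds and embeddings are smooth, corners are rounded when necessary, and $4$-manifolds are compact and orientable. We put $I=[0,1]$. A {\it surface-knot} is a closed connected surface in the standard $S^4$. A closed connected non-orientable surface has {\it genus} $k$ if its Euler characteristic is $2-k$. The {\it exterior} of a properly embedded submanifold is the complement of an open tubular neighborhood. The exterior of a surface $F$ in a $4$-manifold is denoted by $X(F)$.

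The sign of a zero of a generic normal field on $F$ depends only on the orientation of the $4$-manifold. For closed $F$, the sum of these signs is $e(F)$. It is additive under connected sum, and it changes sign under reflection. If $K$ is a knot in an oriented $3$-manifold $Y$, then the signed number of zeros of a normal field on $K\times I\subset Y\times I$ is the difference of the framings at the two ends.

We use two standard facts. First, every diffeomorphism of $S^2\times S^1$ extends over $B^3\times S^1$ \cite{LP}. Second, surgery on a circle in $M\#(S^1\times S^3)$ that is freely homotopic to $S^1\times\{{\rm pt}\}$ yields $M$, whatever the framing. The second fact follows from the first, because homotopic circles in a $4$-manifold are isotopic.

\subsection{Aspherical manifolds with boundary patterns}

A space is called aspherical if each of its components is. A subspace is {\it injective} if each of its components is $\pi_1$-injective. The following definition is modeled on the boundary patterns of Johannson~\cite{Joh}.

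\begin{definition}{\rm
A {\it pattern} on a $4$-manifold $X$ is a finite union $\T$ of disjoint tori in $\partial X$. Its {\it faces} are the components of $\partial X$ cut along $\T$. The pair $(X,\T)$ is {\it good} if $X$ and all faces are aspherical, and all faces and all tori of $\T$ are injective in $X$.

If $(X,\emptyset)$ is good, then $X$ is {\it strongly aspherical}. A surface is called strongly aspherical if its exterior is.

A {\it patch} of a good pair is a compact connected $3$-manifold in the interior of a face, whose boundary is a possibly empty union of tori that are injective in $X$.
}\end{definition}

When an aspherical $3$-manifold is cut along injective tori, the resulting pieces are aspherical and injective. Hence a good pair remains good if we add the boundaries of disjoint patches to its pattern.

\begin{example}\label{bundleex}{\rm
Let $X$ be a fiber bundle whose base and fiber are compact connected planar surfaces of negative Euler characteristic. Its boundary consists of the {\it vertical faces}, which lie over the boundary circles of the base, and the {\it horizontal faces}, which are swept out by the boundary circles of the fibers. The two kinds of faces meet along tori, the {\it corners}. A horizontal face is a circle bundle over a finite cover of the base. The homotopy exact sequences of these bundles show that $X$ is good with the corners as its pattern.
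}\end{example}

\begin{lemma}\label{gluelem}
Let $(X,\T)$ be good, where $X$ may be disconnected, and let $G'$ be a patch. Let $G\subset\partial X$ be either
\begin{itemize}
\setlength{\itemsep}{-3pt}
\item[{\rm (a)}] a patch disjoint from $G'$, or
\item[{\rm (b)}] an embedded face in a component of $X$ that does not contain $G'$.
\end{itemize}
Let $X^*$ be a $4$-manifold obtained by identifying $G$ with $G'$ by a diffeomorphism. Then $(X^*,\T\setminus\partial G)$ is good, and the components of $X$ are injective in $X^*$.
\end{lemma}
{\it Proof.\/}
The space $X^*$ is a graph of aspherical spaces with an aspherical, injective edge space. So it is aspherical, and the components of $X$ are injective in it \cite[Theorem~1B.11]{Hatcher}. In particular, the remaining tori of $\T$ are injective.

Call the components of $\partial X$ cut along $\T\cup\partial G\cup\partial G'$ {\it pieces}. A face $\Phi$ of $X^*$ is a union of pieces glued along injective tori, so it is aspherical. It remains to show that each component $\tilde\Phi$ of the preimage of $\Phi$ in the universal cover of $X^*$ is simply connected.

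The universal cover is a union of {\it chambers}, which are universal covers of components of $X$. They are glued in the pattern of a tree along {\it walls}, which are universal covers of $G=G'$. The space $\tilde\Phi$ is a union of contractible lifts of pieces, glued along planes. It therefore suffices to show that the dual graph of this decomposition has no cycle. Each edge of this graph is a boundary plane of a wall, and it joins pieces that lie in the two chambers adjacent to that wall.

Suppose that there is an embedded cycle. It crosses a wall, so it visits a chamber $\tilde Z$ that covers the component $Z$ of $X$ containing $G'$. In both cases (a) and (b), every wall of $\tilde Z$ is a lift of a patch of $Z$. Whenever the cycle leaves $\tilde Z$ through a boundary plane of a wall, it must return through another boundary plane of the same wall, since the chambers form a tree. Replace each such excursion by the wall itself. We obtain a non-trivial closed path, with no repeated edge, in the dual graph of a single lifted face of $Z$ cut along the lifts of the boundaries of the patches. This lifted face is simply connected, so its dual graph is a tree. This is a contradiction. $\Box$

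\subsection{Knotted arcs and rim surgery}

We need the following special case of a theorem of Myers.

\begin{lemma}{\bf \cite[Theorem~1.1]{Myers}}\label{myerslem}
Let $H$ be a compact connected orientable $3$-manifold with no sphere in its boundary. Every proper arc in $H$ is homotopic, relative to its endpoints, to a proper arc whose exterior $E$ is irreducible and has incompressible boundary.
\end{lemma}

We call such an arc a {\it Myers arc}. By the sphere theorem and the loop theorem, $E\times S^1$ is strongly aspherical. If $R\subset\partial E$ is a compact connected subsurface, and each circle of $\partial R$ is non-separating in its component of $\partial E$, then $R\times S^1$ is a patch.

Let $E_0$ be the exterior of the trefoil. Let $F$ be a properly embedded surface in a $4$-manifold, and let $c$ be a two-sided circle in the interior of $F$. Then $c$ has a neighborhood $c\times B^3$ that meets $F$ in the product of $c$ with a diameter. {\it Rim surgery} along $c$ \cite{FS} ties a trefoil into this diameter. It changes neither the $4$-manifold, nor the abstract surface, nor the homotopy class of the embedding. Its effect on $X(F)$ is to attach $S^1\times E_0$, by identifying the product of $S^1$ and a meridional annulus with a neighborhood of the torus in $\partial X(F)$ that lies over $c$.

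When a normal field without zeros near $c$ is given, we choose the product structure on $c\times B^3$ so that the field is constant. The field then extends without zeros over the knotted annulus. Thus rim surgery does not affect any count of zeros below.

\begin{lemma}\label{rimlem}
Let $(X,\T)$ be good, and let $T$ be a torus of $\T$. Attach $S^1\times E_0$ along a neighborhood of $T$ as above. The result is good with the pattern $\T\setminus T$.
\end{lemma}
{\it Proof.\/}
Replace $T$ by two parallel copies, and apply Lemma~\ref{gluelem}~(b) to the face $T\times I$ between them. $\Box$

\subsection{Connected sums and compressions}

\begin{lemma}\label{handlelem}
Let $F'$ be a closed aspherical surface that either has two components, or is connected and non-orientable. Let $H$ be a connected $3$-manifold obtained from $F'\times I$ by attaching a $1$-handle to $F'\times\{1\}$, and let $F$ be its new boundary component. Then $F$ contains a union $c$ of disjoint two-sided circles such that $c$, and the components of $F$ cut along $c$, are injective in $H$.
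\end{lemma}
{\it Proof.\/}
Choose an injective annulus in each component of $F'\times\{1\}$. Move the feet of the handle by an isotopy so that each is bisected by the core circle of an annulus. If $F'$ is connected, we may slide one foot around a one-sided loop, and so arrange that the annulus with the tube attached is orientable. Cut the tube into two bands, along two arcs that continue the core circles. In the connected case, do this so that each band joins a half of the annulus to itself.

Let $c$ consist of the boundary circles of the annuli, together with the circles formed by the two arcs and what remains of the cores. Then $c$ cuts $F$ into injective subsurfaces of $F'\times\{1\}$ and two pairs of pants. If $F'=F_1\sqcup F_2$, with cores $\delta_1$ and $\delta_2$, the group of each pair of pants maps isomorphically onto $\langle\delta_1\rangle*\langle\delta_2\rangle\subset\pi_1F_1*\pi_1F_2=\pi_1H$. If $F'$ is connected, with core $\delta$, it maps isomorphically onto $\langle\delta\rangle*\Z\subset\pi_1F'*\Z=\pi_1H$. Every circle of $c$ is a boundary circle of one of these pairs of pants. $\Box$

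\begin{proposition}\label{sumprop}
\begin{itemize}
\item[{\rm (i)}] If $F_1$ and $F_2$ are strongly aspherical surface-knots, then rim surgeries turn $F_1\#F_2$ into a strongly aspherical surface-knot with normal Euler number $e(F_1)+e(F_2)$.
\item[{\rm (ii)}] Let $F$ be a closed connected strongly aspherical surface in a closed oriented $4$-manifold $M$, and let $\gamma\subset F$ be a two-sided circle. Suppose that the surface $F'$ obtained by cutting along $\gamma$ and capping off is connected and non-orientable, with $\chi(F')\leq0$. Then $F'$ has a strongly aspherical embedding, with $e(F')=e(F)$, in a manifold $M'$ obtained from $M$ by surgery on a circle homotopic to $\gamma$. The free homotopy class in $M'$ of a loop of $F\setminus\gamma$ is the image of its class in $M$ under $\pi_1M\to\pi_1M/\langle\!\langle\gamma\rangle\!\rangle=\pi_1M'$.
\end{itemize}
\end{proposition}
{\it Proof.\/}
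Let $H$ and $c$ be as in Lemma~\ref{handlelem}, and let $Z$ be a circle bundle over $H$ with orientable total space. Since $H$ is aspherical, $Z$ is good with the tori over $c$ as its pattern. Attach a copy of $S^1\times E_0$ at each of these tori. By Lemma~\ref{rimlem}, the resulting manifold $Z^+$ is strongly aspherical.

(i) The exterior of $F_1\#F_2$ is obtained by joining $X(F_1)$ to $X(F_2)$ by the product of a $3$-dimensional $1$-handle with the meridian circle. Hence it is $X(F_1)\cup X(F_2)\cup Z$ for a bundle $Z$ as above. After rim surgeries along $c$ it becomes $X(F_1)\cup X(F_2)\cup Z^+$. These manifolds are glued along whole boundary components, so Lemma~\ref{gluelem}~(a) applies.

(ii) View $H$ as $F\times I$ with a $2$-handle attached along $\gamma$. First perform rim surgeries on $F$ along $c$. On the new surface, $\gamma$ has a neighborhood $S^1\times I\times D^2$ that meets the surface in $S^1\times I\times\{0\}$. We choose it so that a given generic normal field is constant there. Replace this neighborhood by $D^2\times\partial(I\times D^2)$, and cap off the surface by the disks $D^2\times\partial I\times\{0\}$. This gives $F'\subset M'$, and the normal field extends without new zeros.

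The last step attaches to the exterior the product of a $3$-dimensional $2$-handle with the meridian circle. Equivalently, it attaches a bundle $Z$ over $H$ along the whole boundary. Grouping the copies of $S^1\times E_0$ with $Z$, we see that $X(F')=X(F)\cup Z^+$, glued along $\partial X(F)$. Again Lemma~\ref{gluelem}~(a) applies. The assertion on loops holds because rim surgery preserves the homotopy class of the embedding. $\Box$

\bigskip

We refer to the operation in (ii) as {\it compression} along $\gamma$.

\section{An aspherical surface-knot of genus five}\label{fivesec}

The goal of this section is the following.

\begin{theorem}\label{fivethm}
There is a strongly aspherical non-orientable surface-knot of genus $5$ whose normal Euler number is $2$.
\end{theorem}

We construct two surfaces bounded by the same closed braid in $S^2\times S^1$, apart from two extra strands. Gluing them gives a closed surface in $(S^1\times S^3)\#(S^1\times S^3)$, and two compressions bring it into $S^4$. The first surface comes from two complex curves that meet twice. The second contains the M\"obius band.

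\begin{definition}{\rm
Let $U_+$ and $U_-$ be disjoint closed disks in an oriented sphere $S^2$. Each carries an orientation-preserving coordinate $\eta\in\C$ with $|\eta|\leq2$. Let $Q$ be the closed annulus between the disks, and let $\varphi$ be the angle on $S^1$. Define a closed braid on four strands by
$$\beta=\{(\eta,\varphi)\ :\ \eta=\pm e^{i\varphi}\}\subset(U_+\cup U_-)\times S^1 .$$
Let $G_\pm$ be the exterior of the two strands in $U_\pm\times S^1$. It is the product of a pair of pants with a circle.

A framing of $\beta$ can be represented by vectors tangent to $S^2$. Its {\it rotation} is the sum, over the four strands, of the winding numbers of these vectors in the coordinates $\eta$.
}\end{definition}

Throughout this section $D^2=\{u\in\C:|u|\leq1\}$ and $\Delta=\{y\in\C:|y|\leq3\}$, and we write
$$S^3=\partial(D^2\times\Delta)=(\partial D^2\times\Delta)\cup(D^2\times\partial\Delta).$$

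\begin{lemma}\label{firstlem}
Let $W_1$ be the exterior of an unknotted $2$-sphere in $M_1=S^1\times S^3$. There are an identification $\partial W_1=S^2\times S^1$, two points $q_\pm$ in the interior of $Q$, and a properly embedded surface $F_1\subset W_1$ with the following properties.
\begin{itemize}
\setlength{\itemsep}{-3pt}
\item[{\rm (i)}] $\partial F_1=\beta\cup(\{q_+,q_-\}\times S^1)$ and $\chi(F_1)=-6$. The surface $F_1$ has two components, and each contains one strand of $\beta$ over $U_+$ and one over $U_-$.
\item[{\rm (ii)}] Some two-sided circle $\gamma_1\subset F_1$ generates $\pi_1M_1$.
\item[{\rm (iii)}] $X(F_1)$ is strongly aspherical. The tori of $\partial G_\pm$ and the tori around $\{q_\pm\}\times S^1$ are injective in it.
\item[{\rm (iv)}] $F_1$ has a normal field whose signed number of zeros is $0$, which is constant along $\{q_\pm\}\times S^1$, and which has rotation $0$ on $\beta$.
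\end{itemize}
\end{lemma}
{\it Proof.\/}
Let $A=\{t\in\C:\frac12\leq|t|\leq2\}$ and $B=D^2\times[\frac12,2]$. We identify $A$ with the side $\partial D^2\times[\frac12,2]$ of the ball $B$ by $t=\rho u$. Then
$$S^3\times[\tfrac12,2]=(A\times\Delta)\cup(B\times\partial\Delta).$$
Let $a=[-1,1]\times\{1\}\subset B$. In the exterior of $a$, which is a solid torus, choose a Myers arc $b$ from $(0,\frac12)$ to $(0,2)$. Consider the four annuli
$$C_0=\{y=0\},\qquad C_+=\{y=t\},\qquad C_-=\{y=1/t\},\qquad C_\infty=b\times\partial\Delta,$$
of which the first three lie in $A\times\Delta$, and the $2$-sphere
$$S=(\{1,-1\}\times\Delta)\cup(a\times\partial\Delta).$$
The sphere $S$ lies in $S^3\times\{1\}$, so it bounds a $3$-ball. The annuli are disjoint, except that $C_+$ meets $C_-$ at $(t,y)=(1,1)$ and $(-1,-1)$. Both points lie on $S$.

For $\rho=\frac12$ and $\rho=2$, the annuli meet $S^3\times\{\rho\}$ in a link $L(\rho)$ with components
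$$L_0=\{y=0\},\qquad L_+=\{y=\rho u\},\qquad L_-=\{y=\rho^{-1}\bar u\},\qquad L_\infty=\{u=0\}.$$

\bigskip

\noindent
\underline{Claim~1}: {\it There is a diffeomorphism $\psi$ of $S^3$, isotopic to the identity, that carries $L(2)$ to $L(\frac12)$. It sends $L_+$ to $L_+$ preserving the direction of $\arg u$, and it permutes the other three labels cyclically.}

\medskip

\noindent
{\it Proof of Claim~1}.
View $S^3$ as the join of $L_0$ and $L_\infty$, with the two angles $\arg u$ and $\arg y$. Exchange the angles and reverse the join parameter, in such a way that the tori $|y|=2$ and $|y|=\frac12$ are exchanged. Up to reparametrization this is the rotation $(z,w)\mapsto(w,z)$ of the round sphere in $\C^2$. The curves $L_\pm$ satisfy $\arg y=\pm\arg u$, so this map carries $L(2)$ to $L(\frac12)$. It keeps the labels $+$ and $-$, preserves the direction of $L_+$, and exchanges the labels $0$ and $\infty$.

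In $L(\frac12)$, the curve $L_-$ is a longitude of the solid torus $|y|\geq2$, which has core $L_\infty$ and misses the other two components. Thus $L_-$ and $L_\infty$ cobound an annulus, and an isotopy supported near this annulus exchanges them. Composing the two maps gives $\psi$, and Claim~1 is proved.

\bigskip

Glue the ends of $S^3\times[\frac12,2]$ by $\psi$ to obtain $M_1\cong S^1\times S^3$. For small $\epsilon>0$, let $\delta_\pm=\{\pm e^w:|w|\leq\epsilon\}\subset A$. We take these disks as the ends of the tubular neighborhood $N(a)$ of $a$. Let $W_1$ be the complement in $M_1$ of the interior of the tubular neighborhood
$$\big((\delta_+\cup\delta_-)\times\Delta\big)\cup\big(N(a)\times\partial\Delta\big)$$
of $S$. The parts of the four annuli in $W_1$ form an embedded surface. The surface $F_1$ will be obtained from it by rim surgeries, which do not affect (i), (ii) or (iv).

We first identify the boundary. The sphere $S$ consists of two copies $\Delta_\pm$ of $\Delta$ joined by a cylinder. Orient it by the complex orientation on $\Delta_+$; this induces the opposite of the complex orientation on $\Delta_-$. The product structure of $N(a)$ matches the point $t=\exp(\epsilon e^{i\varphi})$ of $\partial\delta_+$ with the point $t=-\exp(\epsilon e^{-i\varphi})$ of $\partial\delta_-$. This identifies $\partial W_1$ with $S^2\times S^1$. Define $U_\pm\subset\Delta_\pm$ by the orientation-preserving coordinates
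$$y=\exp(\epsilon\eta)\ \mbox{ on }U_+,\qquad y=-\exp(\epsilon\bar\eta)\ \mbox{ on }U_- .$$
In both disks, $C_+$ and $C_-$ meet the boundary in $\eta=e^{i\varphi}$ and $\eta=-e^{i\varphi}$, respectively. The annulus $C_0$ meets it in $\{q_\pm\}\times S^1$, where $q_\pm$ is the center of $\Delta_\pm$, and $C_\infty$ misses it. Each of $C_0$, $C_+$ and $C_-$ loses two disks, so the Euler characteristic is $-6$. By Claim~1, $C_+$ closes up to a twice-punctured torus that runs once around $M_1$, and the other three annuli form one component. This proves (i) and (ii).

For (iv), take the normal field $\partial/\partial y$ on $C_0$, the field $y\,\partial/\partial y$ on $C_\pm$, and on $C_\infty$ a field pulled back from a nowhere zero normal field on $b$. These fields have no zeros. On $\partial W_1$ they are constant along $\{q_\pm\}\times S^1$, and constant in the coordinates $\eta$ along $\beta$. For each label, the induced framing of that component of $L(\rho)$ is the same integer for $\rho=\frac12$ as for $\rho=2$, since varying $\rho$ is an isotopy of the framed component. So the two framed links have the same sum of framings. As $\psi$ preserves orientation, interpolating between the fields near the glued ends creates zeros whose signs sum to $0$.

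For (iii), consider the exterior before the ends are glued. Let $A^\circ$ be the four-holed sphere obtained from $A$ by removing the interiors of $\delta_\pm$. Over $A^\circ$ the points $0$, $t$ and $1/t$ are distinct. Hence the part of the exterior in $A^\circ\times\Delta$ is a bundle $Y_1$ over $A^\circ$, whose fiber is a disk with three holes. It is good by Example~\ref{bundleex}. The rest of the exterior is $E\times\partial\Delta$, where $E$ is the exterior of $a\cup b$ in $B$. The two parts are glued along $A^\circ\times\partial\Delta$, which is a horizontal face of $Y_1$ and a patch of $E\times\partial\Delta$. By Lemma~\ref{gluelem}~(b) the union is good, and its pattern consists of the twelve corners on the other three horizontal faces.

Push these corners slightly into the horizontal faces, so that they lie over circles in the interiors of $C_0$, $C_+$ and $C_-$. Perform rim surgeries along these circles. By Lemma~\ref{rimlem} the exterior becomes strongly aspherical. The exteriors of $L(2)$ and $L(\frac12)$ are now disjoint patches, because their boundary tori are parallel to corners of $Y_1$. Glue them by $\psi$, and let $F_1$ be the resulting surface. By Lemma~\ref{gluelem}~(a), $X(F_1)$ is strongly aspherical, and $Y_1$ is injective in it.

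Finally, the tori around the six circles of $\partial F_1$ are corners of $Y_1$. The torus $\partial U_\pm\times S^1$ is also injective in $Y_1$, since it is a circle bundle over $\partial\delta_\pm$ whose fiber encloses two holes. This proves (iii). $\Box$

\begin{lemma}\label{secondlem}
Let $W_2$ be the exterior of a null-homotopic circle in $M_2=S^1\times S^3$. There are an identification $\partial W_2=S^2\times S^1$ and a properly embedded surface $F_2\subset W_2$ with the following properties.
\begin{itemize}
\setlength{\itemsep}{-3pt}
\item[{\rm (i)}] $\partial F_2=\beta$, $\chi(F_2)=-1$, and $F_2$ has no closed component. One component is an annulus that joins a prescribed strand over $U_+$ to a prescribed strand over $U_-$.
\item[{\rm (ii)}] $F_2$ contains disjoint circles $\kappa$ and $\kappa'$ such that $\kappa$ generates $\pi_1M_2$, while $\kappa'$ is one-sided and null-homotopic in $M_2$.
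\item[{\rm (iii)}] The pair $(X(F_2),\partial G_+)$ is good, $G_+$ is one of its faces, and $G_-$ is a patch.
\item[{\rm (iv)}] $F_2$ has a nowhere zero normal field with rotation $2$ on $\beta$.
\end{itemize}
\end{lemma}
{\it Proof.\/}
Let $s\in\R/4\Z$ be the coordinate on the first factor of $S^1\times S^3$. Remove the interior of $[0,3]\times D^2\times\partial\Delta$, which is a tubular neighborhood of a circle in a level $s={\rm const}$. The boundary of what remains is $S^2\times S^1$, with $S^2=\partial([0,3]\times D^2)$ and $\varphi=\arg y$. Let $V=\partial D^2\times\Delta$. In $S^1\times V$ consider
$$\Theta=\{s=1,\ u=1\},\qquad \Omega=\{s=2,\ -y^2/u\in[0,9]\},\qquad T=\{y^2=u\}.$$
These are a disk, a M\"obius band and a torus. Consider also the annulus $\Lambda=[3,4]\times\{0\}\times\partial\Delta$. The four surfaces are disjoint, except that $T$ meets $\Theta$ in the two points $y=\pm1$.

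We remove these two points and the torus $T$ as follows. Write $T=S^1\times K$, where $K\subset V$ is a $(2,1)$-torus knot and is therefore unknotted in $S^3$. Small disks in the $y$-direction give a tubular neighborhood $T\times D^2$, which meets $\Theta$ in two fibers. Write it as the union of a shell $T\times I\times S^1$ and a thinner neighborhood of $T$. The two fibers determine two points on the outer boundary component of $T\times I$. Join them by a Myers arc $b'$ that winds once in the $s$-direction, and replace the two fibers by the annulus $b'\times S^1$. This turns $\Theta$ into a surface $\Theta'$ with $\chi(\Theta')=-1$.

Next replace the thinner neighborhood of $T$ by $S^1\times E_0$. The exterior of $K$ is a solid torus, so in each level we may glue $E_0$ to it in such a way that the union is $S^3$. The closed manifold is then again $S^1\times S^3$; call it $M_2$. The removed circle still lies in a level, so it is null-homotopic. Let $W_2$ be its exterior, and put
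$$F_2=\Lambda\cup\Theta'\cup\Omega .$$
Then $\chi(F_2)=-1$. For (ii), let $\kappa\subset\Theta'$ run once over the tube, and let $\kappa'$ be the core of $\Omega$.

\bigskip

\noindent
\underline{Claim~2}: {\it After a change of the product structure on $\partial W_2$, statements {\rm (i)} and {\rm (iv)} hold.}

\medskip

\noindent
{\it Proof of Claim~2}.
At the angle $\varphi$, the boundary of $\Lambda$ consists of the two poles $(s,u)=(0,0)$ and $(3,0)$ of $S^2$. The boundary of $\Theta'$ is the point $(1,1)$, and that of $\Omega$ is the point $(2,-e^{2i\varphi})$. Use $u'=ue^{-i\varphi}$ in place of $u$. The last two points become $(1,e^{-i\varphi})$ and $(2,-e^{i\varphi})$.

Let $U_+=\{s\leq\frac54\}$ and $U_-=\{s\geq\frac74\}$. Give them polar coordinates centered at the poles, with angle $-\arg u'$ on $U_+$ and angle $\arg u'$ on $U_-$. These define the same orientation of $S^2$. In each disk, one strand stays at the center and the other travels once around it in the positive direction. A fiber-preserving isotopy, supported in the interior of $(U_+\cup U_-)\times S^1$, therefore carries $\partial F_2$ to $\beta$. A further half turn inside either disk exchanges its two strands, so the ends of $\Lambda$ can be prescribed. These isotopies do not change winding numbers.

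On $\Theta$ and $\Omega$ take the normal field $\partial/\partial s$. It extends without zeros over $b'\times S^1$ as a field pulled back from $b'$. Along the two corresponding strands it is radial, so each has winding number $1$. On $\Lambda$ take the constant vector $1$ in the coordinate $u$. In the coordinate $u'$ this vector is $e^{-i\varphi}$, so it has winding number $1$ in $U_+$ and $-1$ in $U_-$. The rotation is $1+1+1-1=2$, and Claim~2 is proved.

\bigskip

It remains to prove (iii). Let $P$ be the pair of pants obtained from the torus with coordinates $(s,u)$ by removing the annulus $|s-2|<\epsilon$ and a small open disk around $(1,1)$. The part of $P\times\Delta$ outside $T\times D^2$ is a bundle $Y_2$ over $P$, whose fiber is a disk with two holes. It is good by Example~\ref{bundleex}. It has two horizontal faces. The outer one is $P\times\partial\Delta$. The inner one is $R\times S^1$, where $R$ is obtained from $T$ by removing an annulus parallel to $K$ and two disks.

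Let $E'$ be the exterior of $b'$ in $T\times I$. Then $R\times S^1$ is a patch of $E'\times S^1$. By parts (b) and (a) of Lemma~\ref{gluelem}, the manifold
$$Y_2\cup(E'\times S^1)\cup(S^1\times E_0)$$
is good, and its pattern is the boundary of the face $P\times\partial\Delta$.

Two parts of $X(F_2)$ are still missing, and both are collars. The first is the exterior of $\Lambda$ in $[3,4]\times D^2\times\partial\Delta$. It is the product of a torus with a square, attached along one side of the square. The second is the product of $[2-\epsilon,2+\epsilon]$ with the exterior of $\Omega\cup K$ in $V$. The band $\Omega$ cuts each disk $\{u\}\times\Delta$ into two halves, each containing one point of $K$. So the exterior of $\Omega$ in $V$ is a solid torus with core $K$. Hence the second part is the product of a torus with a square, attached along three sides of the square.

Thus $X(F_2)$ is good. The face that comes from $P\times\partial\Delta$ is the union of $G_+$ with collars on its boundary tori. After an isotopy of the pattern, this face is $G_+$ itself, and $G_-$ lies in the interior of another face.

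We check that $\partial G_-$ is injective. The torus $\partial U_-\times S^1$ is parallel to $\partial U_+\times S^1$, and the tori around the two ends of $\Lambda$ are parallel to each other. So two of the three tori of $\partial G_-$ are parallel to tori of the pattern, and they are injective. The third bounds the circle bundle over $\Omega$, and it is injective both in that bundle and in $G_-$. Therefore each of the three tori is injective in the pieces on both of its sides, when the face is cut along $\partial G_-$. By van Kampen's theorem they are injective in the face, and hence in $X(F_2)$. $\Box$

\begin{lemma}\label{closedlem}
The manifold $M=M_1\#M_2$ contains a closed connected strongly aspherical surface $F\supset F_1\cup F_2$ with $\chi(F)=-7$ and $e(F)=\pm2$. In $\pi_1M=\pi_1M_1*\pi_1M_2$, the circles $\gamma_1$ and $\kappa$ are conjugate to generators of the first and second factors, respectively, and $\kappa'$ is trivial.
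\end{lemma}
{\it Proof.\/}
Let $M=W_1\cup(S^2\times I\times S^1)\cup W_2$. Since $S$ is unknotted, $W_1\cong M_1\#(B^3\times S^1)$. Every way of gluing $B^3\times S^1$ to $W_2$ gives $M_2$, so $M\cong M_1\#M_2$. The inclusion of $W_j$ induces the natural map $\pi_1W_j\to\pi_1M_j\subset\pi_1M$, which gives the statement on the three circles.

In the solid torus $Q\times I$, choose a Myers arc $b''$ from $(q_+,0)$ to $(q_-,0)$, where $Q\times\{0\}$ is on the side of $W_1$. Let $E''$ be its exterior. Put
$$F=F_1\cup(\beta\times I)\cup(b''\times S^1)\cup F_2 .$$
Then $\chi(F)=-6-1=-7$. Prescribe the ends of the annulus in $F_2$ so that it joins the two components of $F_1$. Then $F$ is connected.

The normal field of Lemma~\ref{firstlem} extends without zeros over $b''\times S^1$. The framings at the two ends of $\beta\times I$ have rotations $0$ and $2$, and the remaining zeros have signed sum $0$. Hence $e(F)=\pm2$.

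The exterior of $F$ is assembled in three steps, where we absorb the products $G_\pm\times I$ as collars. First, glue the face $G_+$ of $X(F_2)$ to the patch $G_+$ of $X(F_1)$. By Lemma~\ref{gluelem}~(b) the result is strongly aspherical. Second, glue the two copies of $G_-$, which are disjoint patches. Third, attach $E''\times S^1$ along $R''\times S^1$, where $R''$ is the torus $\partial(Q\times I)$ with disks around $(q_\pm,0)$ removed. This is a patch of $E''\times S^1$, and by Lemma~\ref{firstlem}~(iii) it is a patch on the other side as well. Lemma~\ref{gluelem}~(a) applies to the last two steps. $\Box$

\bigskip

\noindent
{\it Proof (of Theorem~\ref{fivethm}).}
Start with $F\subset M$ from Lemma~\ref{closedlem}. The circle $\gamma_1$ is two-sided. It does not separate $F$, since it is non-zero in $H_1(M;\Z_2)$. Cutting along it and capping off gives a connected surface of Euler characteristic $-5$, which is necessarily non-orientable. By Proposition~\ref{sumprop}~(ii), compression along $\gamma_1$ gives a strongly aspherical surface $F'\subset S^1\times S^3$ with $\chi(F')=-5$ and $e(F')=\pm2$.

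On $F'$, the circle $\kappa$ generates $\pi_1(S^1\times S^3)=\Z$, and $\kappa'$ is one-sided and null-homotopic in $S^1\times S^3$. If $\kappa$ is two-sided, let $\gamma_2=\kappa$. Otherwise let $\gamma_2$ be a band sum of $\kappa$ and $\kappa'$ in $F'$. In either case $\gamma_2$ is a two-sided circle that generates $\Z$, and so it does not separate $F'$. Compression along $\gamma_2$ gives a connected strongly aspherical surface in $S^4$ with Euler characteristic $-3$ and normal Euler number $\pm2$. It is non-orientable of genus $5$. Either it or its mirror image has normal Euler number $2$. $\Box$

\section{Klein bottles and normal Euler numbers}\label{eulersec}

The example of even genus needs only a product of two surfaces.

\begin{lemma}\label{kleinlem}
There is a strongly aspherical Klein bottle in $S^4$ with normal Euler number $0$.
\end{lemma}
{\it Proof.\/}
Let $P$ be a pair of pants with boundary circles $c_1$, $c_2$, $c_3$, and let
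$$M=\partial(B^3\times P)=(S^2\times P)\cup\bigcup_{i=1}^3(B^3\times c_i).$$
Then $M\cong(S^1\times S^3)\#(S^1\times S^3)$, and $c_1$ and $c_2$ represent the circle factors of the two summands.

Choose four points $x_1,\ldots,x_4\in S^2$. Let $\tau_1$, $\tau_2$, $\tau_3$ be two-string tangles in $B^3$ that join these points according to the pairings $\{12,34\}$, $\{13,24\}$, $\{14,23\}$. In each tangle, take one string to be unknotted and the other to be a Myers arc in its exterior. Put
$$F=(\{x_1,\ldots,x_4\}\times P)\cup\bigcup_{i=1}^3(\tau_i\times c_i).$$
This closed surface has $\chi(F)=-4$. It consists of four sheets $\{x_j\}\times P$, and each two of them are joined by one annulus. Choose a non-zero tangent vector at each $x_j$, and extend these to nowhere zero normal fields on the tangles. This gives a nowhere zero normal field on $F$, so $e(F)=0$.

Let $\Sigma$ be $S^2$ with open disks around the four points removed, and let $E_i$ be the exterior of $\tau_i$. Then $X(F)$ is obtained from $\Sigma\times P$ by attaching $E_i\times c_i$ along the face $\Sigma\times c_i$, for $i=1,2,3$. Every corner of $\Sigma\times P$ lies on one of these three faces. By Example~\ref{bundleex} and Lemma~\ref{gluelem}~(b), $F$ is strongly aspherical.

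Cutting $F$ along $\{x_1\}\times c_1$ and $\{x_1\}\times c_2$ severs the annuli from the first sheet to the second and the third. The surface stays connected. It is also non-orientable. Indeed, orientations of two sheets extend over the annulus between them only if they are opposite as orientations of $P$, and the sheets $2$, $3$ and $4$ are still joined in pairs. Hence Proposition~\ref{sumprop}~(ii) applies to the two circles in turn. The result is a strongly aspherical non-orientable surface-knot in $S^4$ with $\chi=0$ and $e=0$. $\Box$

\begin{theorem}\label{mainthm}
Let $k>0$ and $e$ be integers such that
$$e\equiv2k\pmod4\qquad\mbox{and}\qquad|e|\leq\frac{2k}{5}.$$
Then there is a non-orientable surface-knot $F\subset S^4$ of genus $k$ and normal Euler number $e$ such that $X(F)$ is aspherical and $\pi_1\partial X(F)\to\pi_1X(F)$ is injective. In particular, such a surface-knot exists for $k=2$ and for every $k\geq4$.
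\end{theorem}
{\it Proof.\/}
Write $|e|=2j$. The hypotheses say that $k-5j$ is even and non-negative. Take $j$ copies of the surface-knot of Theorem~\ref{fivethm}, or of its mirror image if $e<0$, and $(k-5j)/2$ copies of the Klein bottle of Lemma~\ref{kleinlem}. Combine them one at a time by Proposition~\ref{sumprop}~(i). For the last statement, take $e=0$ when $k$ is even, and $e=2$ when $k\geq5$ is odd. $\Box$

\begin{corollary}\label{classcor}
Let $F$ be a closed connected surface other than the non-orientable surface of genus three. Then $F$ embeds in $S^4$ with aspherical complement if and only if $F$ is not the projective plane.
\end{corollary}
{\it Proof.\/}
The complement of the unknotted sphere is homotopy equivalent to a circle. Every orientable surface of positive genus embeds with aspherical complement by \cite[Theorem~1.1]{Baykur}. Theorem~\ref{mainthm} covers the non-orientable genera other than $1$ and $3$.

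A projective plane $F\subset S^4$ has $e(F)\neq0$ by Whitney's congruence. Hence $\partial X(F)$ is doubly covered by a non-trivial circle bundle over $S^2$, and it has finite fundamental group. The meridian therefore has finite order in $\pi_1X(F)$. It is non-trivial, because it generates $H_1(X(F))\cong\Z_2$. Since the fundamental group of an aspherical manifold is torsion-free, $X(F)$ is not aspherical. $\Box$

\begin{remark}{\rm
The tori of \cite[Theorem~1.1]{Baykur} are strongly aspherical. Their connected sums are not, since the circle along which a sum is taken has a push-off that bounds a disk in the exterior. Proposition~\ref{sumprop}~(i) removes this defect. Thus there are also orientable surface-knots of every positive genus whose exteriors are aspherical and have $\pi_1$-injective boundary.
}\end{remark}

\noindent
{\bf Concluding remarks.}
The exterior of a non-orientable surface-knot of genus $k$ has Euler characteristic $k$. In Theorem~\ref{fivethm}, the bundles $Y_1$ and $Y_2$ contribute $4$ and $1$, and every other block contributes $0$. An example of genus three would have to produce a non-zero normal Euler number from blocks of total Euler characteristic $3$. We have neither such an example nor an obstruction.

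Theorem~\ref{mainthm} covers one fifth of the interval $|e|\leq2k$ allowed by Massey's theorem, and we do not claim that the constant $2/5$ is optimal. It would be interesting to know whether a non-orientable surface-knot with $|e|=2k$ can have aspherical complement. The first case is a Klein bottle with $e=\pm4$.

\end{document}
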